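\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cy}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\V}{{\cal V}}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Subgroups of relatively free groups:\\ Higman's embedding theorem without relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Every proper variety of groups is contained in a proper variety $\V$, defined by a single identity, with the following property. A finitely generated group embeds in the free group of rank $2$ of $\V$ if and only if it belongs to $\V$ and is recursively presented. If the given variety has odd exponent, then $\V$ can be chosen of odd exponent. Consequently, the finitely generated subgroups of the free groups of proper finitely based varieties are exactly the finitely generated recursively presented groups satisfying a nontrivial identity. We also characterize the groups of $\V$ with decidable word problem in terms of subvarieties of $\V$.
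\end{abstract}

{\bf Key words:} variety of groups, relatively free group, recursively presented group, Higman embedding, word map, small cancellation

\medskip

{\bf AMS Mathematical Subject Classification:} 20E10, 20F05, 20F06, 20F10, 20F50, 20F65

\section{Introduction}

By Higman's theorem \cite{H}, the finitely generated subgroups of finitely presented groups are the finitely generated groups with a recursively enumerable set of defining relations. Identities give a second way to describe a group by a finite amount of data. This paper determines the subgroups of the groups described in that way.

We write $F_k(\V)$ for the free group of rank $k$ in a variety $\V$. A variety is {\it proper} if it is not the class of all groups. It is {\it finitely based} if it is defined by finitely many identities or, equivalently, by one. It has the {\it Higman property} if each of its finitely generated recursively presented groups embeds in a group finitely presented in the variety (see \cite{KS} for the background). Answering a question of S.V. Ivanov and O. Kharlampovich, A.Yu. Olshanskii \cite{O20} proved this property for the Burnside varieties ${\cal B}_n$ of large odd exponent. These were the first proper varieties of groups known to have it for a nontrivial reason.

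In Olshanskii's theorem the computation is carried by the defining relations, and the difficulty is to show that the identity does not destroy it. Two questions remain.

{\it Is every proper variety contained in a proper variety with the Higman property? And what can identities do with no relations at all, that is, which groups embed in the free groups of finitely based varieties?}

In the familiar varieties, free groups have very special subgroups. Free solvable groups are torsion free. Finite subgroups of free Burnside groups of large odd exponent are cyclic \cite{A}. Groups of both kinds have decidable word problem. On the other hand, Yu.G. Kleiman \cite{K} found a finitely based solvable variety whose free groups have undecidable word problem, and A. Storozhev \cite{S} constructed relatively free groups with unusual abelian subgroups. Our main result answers both questions.

\begin{theo}\label{main}
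Every proper variety of groups $\cal U$ is contained in a proper variety $\V$, defined by finitely many identities in two variables, for which the following holds.

A finitely generated group is isomorphic to a subgroup of $F_2(\V)$ if and only if it belongs to $\V$ and is recursively presented.

If $\cal U$ has odd exponent, then $\V$ can be chosen of odd exponent.
\end{theo}

Thus $\V$ has the Higman property, and its free group of rank $2$ contains every group finitely presented in $\V$. The examples above show that one cannot avoid enlarging $\cal U$. When $\cal U$ has even exponent, our proof does not give a periodic variety $\V$.

\begin{cy}\label{onelaw}
A finitely generated group $G$ embeds in a free group of a proper finitely based variety if and only if $G$ is recursively presented and satisfies a nontrivial identity.
\end{cy}

\proof The consequences of a finite set of identities can be enumerated, so both conditions are necessary. For the converse, apply Theorem \ref{main} to the variety generated by $G$. \endproof

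\begin{cy}\label{burn}
For every odd $e$ there is a finitely based variety $\V$ of odd exponent such that $F_2(\V)$ contains all finitely generated recursively presented groups of ${\cal B}_e$. In particular, there is a finitely based periodic variety whose set of two-variable identities is not recursive.
\end{cy}

\proof Take ${\cal U}={\cal B}_e$. For large $e$ this variety contains a finitely generated recursively presented group with undecidable word problem \cite{O20}. Then the word problem of $F_2(\V)$ is undecidable too. \endproof

A subgroup $G\le F$ has the {\it Congruence Extension Property} (CEP) if every normal subgroup of $G$ is the intersection of $G$ with a normal subgroup of $F$. The next two statements concern the variety $\V$ constructed for Theorem \ref{main}, and they are proved with it in Subsection \ref{end}.

\begin{prop}\label{cep}
(1) Every group of $\V$ given by countably many generators and a recursively enumerable set of relations embeds in $F_2(\V)$ as a CEP subgroup.

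(2) Every countable group of $\V$ embeds in a $2$-generated group of $\V$.
\end{prop}

Boone and Higman \cite{BH} characterized decidability of the word problem algebraically. In $\V$ it can be characterized by identities.

\begin{theo}\label{wp}
A finitely generated group $G\in\V$ has decidable word problem if and only if the groups of $\V$ that contain no copy of $G$ generate a variety smaller than $\V$.
\end{theo}

All these results come from a construction of words whose values can be prescribed. We write $g^h=h^{-1}gh$. Tuples are conjugated coordinatewise by a single element.

\begin{theo}\label{words}
Let $u(x,y)=1$ be a nontrivial identity of the infinite dihedral group, and let $r\ge 1$. There are an odd integer $n_0>1$ and a tuple of words ${\bf w}=(w_1,\dots,w_r)$ in $x,y$, all of which are consequences of $u$, with the following property.

Let $H$ be a nontrivial group, $\la s\ra$ an infinite cyclic group, and $t=s^2$. Let ${\bf f}=(f_1,\dots,f_r)$ be any tuple of mappings from $H\setminus\{1\}$ to the subset $H\cup\{s\}\cup\{t^h\mid h\in H\}$ of $H*\la s\ra$. Then $H*\la s\ra$ has a factor group $M$ such that

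(a) $H$ embeds in $M$, $s\ne 1$ in $M$, and ${\bf w}(s,t^h)={\bf f}(h)$ in $M$ for all $h\in H\setminus\{1\}$;

(b) for all $x,y\in M$, the tuple ${\bf w}(x,y)$ is conjugate either to some ${\bf f}(h)$ or to some ${\bf w}(x',y')$ with $x',y'\in H$.

If $H\in{\cal B}_n$ for an odd multiple $n$ of $n_0$, then $M$ can be chosen in ${\cal B}_n$.
\end{theo}

Every proper variety satisfies an identity $u$ of this kind. Indeed, it has a nontrivial identity in two variables, and two nontrivial normal subgroups of a free group intersect nontrivially.

\begin{cy}\label{countable}
Every countable group $G$ satisfying a nontrivial identity embeds in $F_2({\cal W})$ for some proper variety $\cal W$.
\end{cy}

\proof By Theorem \ref{main} and Proposition \ref{cep}(2), $G\times\Z^2$ lies in a group $H=\la h_1,h_2\ra$ satisfying a nontrivial identity. Apply Theorem \ref{words} with $r=2$, with $u$ an identity of $H$, and with the constant mappings $f_j=h_j$. The values of $(w_1,w_2)$ on $M$ are $(1,1)$ and the conjugates of $(h_1,h_2)$. Hence $w_1,w_2$ generate a copy of $H$ in $F_2({\cal W})$, where $\cal W$ is generated by $M$. This variety is proper because $\Z^2\le H$. \endproof

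The proof has a geometric part and an algebraic part. The geometric part is Theorem \ref{words}. Imposing an identity rank by rank is the method of \cite{A} and \cite{book}. Ivanov \cite{I} used it to obtain a word with a single nontrivial value. In universal algebra, terms that can be given arbitrary values were used by McNulty \cite{Mc}. We work with the small cancellation theory of Delzant and Gromov \cite{DG} in the form given by Coulon \cite{C14,C16,C18}. The lifting arguments of Section \ref{factor} are adapted from these papers.

Our induction alternates two steps. The first one turns short loxodromic elements into rotations about cone points. The second one prescribes the values of certain long words on pairs of rotations about neighboring cone points. Such a word traces a chain of cone points, and any long part of the chain determines the pair exactly (Lemma \ref{chains}). This is why the prescriptions are independent of one another.

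In the algebraic part (Section \ref{var}), identities make a finitely presented group $\Gamma$ act on pairs of elements by verbal substitutions. Further identities transfer the relations of a subgroup of $\Gamma$ to the values of two words. So the classical theorem of Higman does the work of a machine. It is essential that the words in Theorem \ref{words} do not depend on $H$ and need not vanish on $H$. This lets us define $\V$ first and then apply the construction to groups of $\V$ without leaving $\V$.

\section{Spaces and cones}

\subsection{Hyperbolic spaces}

Let $\delta\ge1$ be the absolute constant specified after Theorem \ref{sc}. The symbol $O(1)$ denotes a quantity bounded by an absolute constant. In particular, the bound is independent of all parameters introduced later. Only finitely many such bounds occur in the paper.

Let $X$ be a $\delta$-hyperbolic length space. By a {\it geodesic} $[p,q]$ we mean a path of length at most $d(p,q)+1$. What we say about geodesics also holds for paths of length $d(p,q)+O(1)$. The Gromov product is denoted by $(p|q)_v$. Two paths {\it run together} along a length $l$ if they have subpaths of diameter at least $l$ at Hausdorff distance $O(1)$.

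For an isometry $g$, put $\|g\|=\lim d(p,g^kp)/k$. The isometry is {\it loxodromic} if $\|g\|>0$, and {\it elliptic} if it has bounded orbits. We use the stability of local quasi-geodesics and the following standard facts. See \cite{CDP}, \cite[Section 2]{C14} and, for (H4), \cite{BF}.

\begin{itemize}
\item[(H1)] The set $C_g=\{p\mid d(p,gp)\le\|g\|+100\delta\}$ is non-empty, and
$$d(p,gp)=\|g\|+2d(p,C_g)+O(1).$$
If $q$ is an almost nearest point to $p$ in $C_g$, then $[p,gp]$ passes within $O(1)$ of $q$ and of $gq$.

\item[(H2)] A loxodromic isometry $g$ fixes two points at infinity. They determine its {\it cylinder} $Y_g$, a connected strongly quasi-convex set which is isometric to a line up to an additive error $O(1)$. An isometry $h$ fixing both points shifts $Y_g$ by $\pm\|h\|$, up to $O(1)$. If $\|g\|\ge1$, then $C_g$ lies within $O(1)$ of $Y_g$.

\item[(H3)] If $g$ moves $p$ and $q$ by at most $c$, then it moves every point of $[p,q]$ by at most $c+O(1)$. At distance more than $c+O(1)$ from the ends, it acts as a shift along $[p,q]$ by $\pm\|g\|$, up to $O(1)$.

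\item[(H4)] If no product of one or two elements of a finite set of isometries is loxodromic, then some point is moved by $O(1)$ by all elements of the set. If $g$ is elliptic, then some point is moved by $O(1)$ by all powers of $g$.
\end{itemize}

By (H1), $C_g$ lies within $O(1)$ of $C_{g^2}$. Squaring a loxodromic element until its length is at least $1$, we obtain
\begin{equation}\label{log}
d(p,Y_g)\le \tfrac12 d(p,gp)+O(1)\cdot\max\{1,\log(1/\|g\|)\}.
\end{equation}

Shifts commute. Hence there is an absolute constant $\sigma\ge100\delta$ with the following properties. Suppose $g$ and $h$ move $p$ and $q$ by at most $c$. Then $[g,h]$, $[g,h]^g$ and $[g,h]^h$ move by at most $\sigma$ every point of $[p,q]$ at distance at least $10c+\sigma$ from the ends. So does $g$ if it is not loxodromic. Similarly, in the group fixing both ends of a cylinder, all commutators and all non-loxodromic elements move the points of the cylinder by at most $\sigma$.

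\subsection{The small cancellation theorem}

Let a group $G$ act on a $\delta'$-hyperbolic length space $X$. Consider a $G$-invariant family of pairs $(K_Y,Y)$, where the $Y$ are distinct cylinders and $K_Y$ is a normal subgroup of the stabilizer of $Y$. We assume that $K_Y$ is trivial or is generated by a loxodromic element. The {\it overlap} of two cylinders is the diameter of the intersection of their $5\delta'$-neighborhoods.

The {\it cone-off} $\dot X$ of radius $\rho$ is obtained by attaching to each $Y$ a hyperbolic cone. Its points are the pairs $(y,\tau)$ with $y\in Y$ and $0\le\tau\le\rho$, where $\tau$ is the distance from the {\it apex} and $(y,\rho)=y$. We call the points of $X$ {\it base points}. The metric has the following properties \cite[Sections 4, 5]{C14}.

\begin{itemize}
\item[(C1)] The open balls of radius $\rho$ about the apices are disjoint, and the complement of their union is $X$. Distinct apices are at least $2\rho$ apart.
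\item[(C2)] If $\tau\le\rho/2$ and $d_X(y,y')\ge\pi\sinh\rho$, then the points $(y,\tau)$ and $(y',\tau)$ of one cone are at distance $2\tau$.
\item[(C3)] For base points, $d_{\dot X}(p,q)\le d_X(p,q)$. If $d_{\dot X}(p,q)<2\rho$, then $d_X(p,q)\le\pi\sinh(d_{\dot X}(p,q)/2)$.
\end{itemize}

Let $K$ be the subgroup generated by all $K_Y$, and put $\bar G=G/K$, $\bar X=\dot X/K$. A bar denotes the image in $\bar G$ or $\bar X$. The images of apices and base points keep these names.

\begin{theo}[Delzant--Gromov, Coulon]\label{sc}
There are absolute positive constants $\delta_0,\delta_1,\Delta_0,\rho_0$ with the following property. Suppose that $\delta'\le\delta_0$, $\rho\ge\rho_0$, distinct cylinders of the family have overlap at most $\Delta_0$, and $\|g\|\ge10\pi\sinh\rho$ for all nontrivial $g\in K_Y$. Then:

(1) $\dot X$ and $\bar X$ are $\delta_1$-hyperbolic length spaces;

(2) the stabilizer of $Y$ meets $K$ in $K_Y$;

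(3) if $p\in\dot X$ is at distance at least $\rho/10$ from all apices, then the ball of radius $\rho/20$ about $p$ maps isometrically onto the ball of the same radius about $\bar p$, and every nontrivial element of $K$ moves $p$ by at least $\rho/5$. $\Box$
\end{theo}

This is contained in \cite[Theorem 4.8]{C18}, which combines Propositions 3.15, 6.4, 6.7 and Corollary 3.12 of \cite{C14}. See also \cite[Sections 4, 5.1]{C16}. The action is not assumed proper. When all $K_Y$ are trivial, the theorem only asserts that the cone-off is hyperbolic.

We put $\delta=\max\{1,\delta_1\}$. We fix $\rho\ge\rho_0$ much larger than $\sigma$ and all the bounds $O(1)$, and we put $A=100\rho$.

\section{Factor groups}\label{factor}

\subsection{Axioms}

An action of a group $G$ on a $\delta$-hyperbolic length space $X$ is called {\it admissible} if it satisfies two conditions.

\begin{itemize}
\item[(A1)] If $d(p,q)\ge A$, then the nontrivial elements moving both $p$ and $q$ by at most $\sigma$ are loxodromic and commute with each other.
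\item[(A2)] The number ${\rm inj}(G,X)=\inf\{\|g\|\mid g \mbox{ is loxodromic}\}$ is positive.
\end{itemize}

In an admissible action a nontrivial non-loxodromic element $g$ is elliptic, since $C_g$ is bounded and $g$-invariant. For loxodromic $g$, let $E(g)$ be the stabilizer of $Y_g$, and let $E^+(g)$ be its subgroup fixing both ends.

\begin{lm}\label{elem}
In an admissible action, $E^+(g)$ is an infinite cyclic group generated by a loxodromic element, and $E(g)$ is equal to $E^+(g)$ or is infinite dihedral.
\end{lm}

\proof By (A1) and the choice of $\sigma$, the commutators of elements of $E^+(g)$ commute with each other, and every non-loxodromic element of $E^+(g)$ is trivial. Let $h,h_1,h_2\in E^+(g)$ and $c=[h_1,h_2]$. Since $c$ commutes with $c^h$, every power $[c,h]^k=[c^k,h]$ is a commutator. So $[c,h]$ is elliptic and hence trivial. Now every power $c^k=[h_1^k,h_2]$ is a commutator, and $c=1$ for the same reason.

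The signed length $\pm\|h\|$ is homogeneous, and it is additive up to $O(1)$. On the abelian group $E^+(g)$ it is therefore a homomorphism to $\mathbb R$. It is injective, and its image is discrete by (A2). An element exchanging the ends inverts $E^+(g)$. In particular it inverts its own square, so it has order $2$. \endproof

The generators of the groups $E^+(g)$ are called {\it primitive}.

\begin{lm}\label{fw}
In an admissible action, let $d(p,q)\ge3A+20c$. Then any two nontrivial elements $g,h$ moving $p$ and $q$ by at most $c$ are loxodromic and commute. In particular, $Y_g=Y_h$.
\end{lm}

\proof Apply (A1) to the middle part of $[p,q]$. By the choice of $\sigma$, the elements $g$ and $h$ are loxodromic. If $k=[g,h]\ne1$, then $k$, $k^g$, $k^h$ are commuting loxodromic elements, so they have the same cylinder. Then $g,h\in E(k)$. But loxodromic elements of $E(k)$ commute by Lemma \ref{elem}, a contradiction. \endproof

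\begin{lm}\label{powers}
Let the action be admissible with ${\rm inj}(G,X)\ge\varepsilon$, and let $m\ge1000$, $m\varepsilon\ge100A$. Suppose that $\xi=x^m$, $\eta=y^m$ and $\|\xi\eta\|\le m\varepsilon/1000$. Then $\xi$ and $\eta$ are both elliptic, or they lie in a cyclic or dihedral subgroup.
\end{lm}

\proof Suppose they are not both elliptic. By symmetry we may assume that $T=\|\xi\|\ge\|\eta\|$, and then $T\ge m\varepsilon$. Take $p\in C_{\xi\eta}$. The points $\eta p$ and $\xi^{-1}p$ are at most $T/500$ apart. By (H1) and (H2), the central part of $[p,\xi^{-1}p]$ of length $T$ lies within $O(1)$ of $Y_x$. Hence so does the central part $\bf c$ of $[p,\eta p]$ of length $0.99T$.

If $\|\eta\|\ge T/2$, then the central part of $[p,\eta p]$ of length $T/2$ also lies within $O(1)$ of $Y_y$. Both $x$ and $y$ move its ends by at most $T/m+O(1)$. So $y\in E(x)$ by Lemma \ref{fw}.

Let $\|\eta\|<T/2$, and remove from $[p,\eta p]$ its central part of length $\|\eta\|$. By (H1), $\eta$ maps the first remaining part onto the second one with the direction reversed, up to $O(1)$. Thus it maps a subpath of $\bf c$ of length $T/5$ into the $O(1)$-neighborhood of $\bf c$. Lemma \ref{fw}, applied to $x$ and $\eta x\eta^{-1}$, gives $\eta\in E(x)$. \endproof

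\subsection{One step of the construction}

Let $(G,X)$ be an admissible action. A {\it step} is given by a conjugation invariant set $Z$ of primitive elements, an exponent $\nu\in\{1,2,\dots,\infty\}$ and a number $\lambda>0$ such that

\begin{itemize}
\item[(S1)] $\lambda\delta\le\delta_0$ and $\lambda A\le1$;
\item[(S2)] distinct cylinders $Y_z$, $z\in Z$, have overlap at most $\Delta_0/\lambda$;
\item[(S3)] $\lambda\nu\|z\|\ge10\pi\sinh\rho$ and $\lambda\log(1/\|z\|)\le1$ for all $z\in Z$;
\item[(S4)] if $\nu<\infty$, then $E(z)=\la z\ra$ for all $z\in Z$.
\end{itemize}

Put $K_z=\la z^\nu\ra$, or $K_z=1$ if $\nu=\infty$. We apply Theorem \ref{sc} to the pairs $(K_z,Y_z)$ in the rescaled space $\lambda X$ and obtain an action $(\bar G,\bar X)$. The apex over $Y_z$ is denoted by $v_z$. The stabilizer of $\bar v_z$ is $E(z)/K_z$. For $g\in G$, the length $\|g\|$ is always measured in $X$.

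The map $X\to\bar X$ is $\lambda$-Lipschitz, so elliptic elements have elliptic images. By (\ref{log}) and (S3), if a nontrivial power of $z\in Z$ moves a base point $p$ by $O(1)$ in $\lambda X$, then
\begin{equation}\label{near}
d_{\dot X}(p,v_z)\le\rho+O(1).
\end{equation}

Let $p\in\dot X$ be at distance at least $\rho/2$ from all apices, and let $\bar g$ move $\bar p$ by $O(1)$. By Theorem \ref{sc}(3), exactly one preimage $g$ of $\bar g$ moves $p$ by less than $\rho/20$, and $d(p,gp)=d(\bar p,\bar g\bar p)$. We call $g$ the {\it lift} of $\bar g$ at $p$. By uniqueness, the lift of a product of two such elements is the product of their lifts. Replacing $p$ by a $K$-translate conjugates the lift. If $p$ is a base point, then by (C3) the lift moves $p$ by $O(1)$ in $\lambda X$ as well.

\begin{lm}\label{transport}
Let $p,q\in\dot X$ be at distance at least $\rho/2$ from all apices, and let $d(p,q)\le d(\bar p,\bar q)+O(1)$. If $\bar g$ moves $\bar p$ and $\bar q$ by $O(1)$, then its lifts at $p$ and $q$ coincide.
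\end{lm}

\proof By (H3), $\bar g$ moves every point of the image of $[p,q]$ by $O(1)$. By uniqueness, the lift is locally constant along $[p,q]$ outside the open balls of radius $\rho/2$ about the apices.

Suppose the path first enters the ball about $v_z$ at $p'$ and last leaves it at $p''$. The lifts $g',g''$ at these points move $v_z$ by at most $\rho+O(1)$, so they fix it. Hence $g'^{-1}g''\in K_z$. If $\nu=\infty$, then $g'=g''$. Otherwise $g',g''\in\la z\ra$, and (C2) shows that $\lambda\|g'\|$ and $\lambda\|g''\|$ are less than $\pi\sinh\rho$. Then $g'=g''$ by (S3). \endproof

\begin{lm}\label{ell}
Let $p$ be a base point.

(a) If $\bar g$ fixes an apex $\bar v$ and moves $\bar p$ by $O(1)$, then its lift at $p$ belongs to $E(z)$ for some $z\in Z$ with $\bar v_z=\bar v$.

(b) If $\bar g$ is not loxodromic and fixes no apex, then it has an elliptic preimage $g$. If a power $\bar g^e$ moves $\bar p$ by $O(1)$, then its lift at $p$ is conjugate to $g^e$.
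\end{lm}

\proof (a) Choose $v_z$ over $\bar v$ with $d(p,v_z)\le d(\bar p,\bar v)+1$. Let $q\in[p,v_z]$ be at distance $\rho/2$ from $v_z$. By (H3), $\bar g$ moves $\bar q$ by $O(1)$. Its lift at $q$ fixes $v_z$, and by Lemma \ref{transport} it is the lift at $p$.

(b) By (H4), for every $k$ there is a point moved by $O(1)$ by all of $\bar g,\dots,\bar g^k$. Since $\bar g$ moves each apex by at least $2\rho$, this point is at distance at least $\rho-O(1)$ from the apices. So we may replace it by a base point $\bar q_k$.

Let $g_k$ be the lift of $\bar g$ at $q_k$. By induction on $i\le k$, the lift of $\bar g^i$ at $q_k$ is $g_k^i$. Hence $k\lambda\|g_k\|=O(1)$. All $g_k$ are conjugate by Lemma \ref{transport}. Therefore $g=g_1$ has length $0$, and so it is elliptic.

By (H4), all powers of $g$ move some base point $q$ by $O(1)$. Then $g^e$ is the lift of $\bar g^e$ at $q$. It remains to apply Lemma \ref{transport} to $p$ and a suitable $K$-translate of $q$. \endproof

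\begin{lm}\label{step}
The action $(\bar G,\bar X)$ is admissible. There is an absolute constant $\kappa\in(0,1)$ such that ${\rm inj}(\bar G,\bar X)\ge\min\{1,\kappa\lambda l\}$, where $l$ is the infimum of $\|g\|$ over the loxodromic elements of $G$ lying in no $E(z)$, $z\in Z$.
\end{lm}

\proof Let nontrivial elements $\bar g,\bar h$ move two points at distance at least $A=100\rho$ by at most $\sigma$. A geodesic joining these points contains base points $\bar p,\bar q$ at distance at least $90\rho$. Choose $p,q$ with $d(p,q)\le d(\bar p,\bar q)+1$. By Lemma \ref{transport}, the lifts $g,h$ at $p$ move both $p$ and $q$ by $O(1)$ in $\lambda X$. The distance between $p$ and $q$ in $\lambda X$ is at least $90\rho$, and $\lambda A\le1$. By Lemma \ref{fw}, $g$ and $h$ are loxodromic and commute. So $\bar g$ and $\bar h$ commute.

If $\bar g$ were not loxodromic, then $g$ would be a power of some $z\in Z$ by Lemma \ref{ell}. Then (\ref{near}) would give $d_{\dot X}(p,q)\le2\rho+O(1)$, a contradiction. This proves (A1).

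Now let $0<\|\bar g\|\le1$, and let $k$ be the integer part of $1/\|\bar g\|$. The cylinder of $\bar g$ is connected and unbounded, so it contains a base point $\bar p$. By (H2), the elements $\bar g,\dots,\bar g^k$ move $\bar p$ by $O(1)$. As in the previous proof, the lift $g$ satisfies $k\lambda\|g\|=O(1)$. Since $\bar g$ is loxodromic, $g$ is loxodromic and lies in no $E(z)$. Thus $k\lambda l=O(1)$, which gives the estimate and (A2). \endproof

\begin{lm}\label{pairs}
Suppose that $\nu=1$, or $\nu=\infty$, or $m$ divides $\nu$. Let $\bar\xi,\bar\eta\in\bar G$ be $m$-th powers with no common fixed apex, and let $\bar\xi$, $\bar\eta$, $\bar\xi\bar\eta$ be elliptic. Then $\bar\xi,\bar\eta$ have preimages $\xi,\eta$ which are $m$-th powers in $G$ and move a common base point $p$ by $O(1)$ in $\lambda X$. The product $\xi\eta$ is elliptic or is a nontrivial power of some $z\in Z$.
\end{lm}

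\proof By (H4), both elements move some point by $O(1)$. As they have no common fixed apex, we may take it to be a base point $\bar p$. Let $\xi,\eta$ be the lifts at $p$. The assertion on $\xi\eta$ follows from Lemma \ref{ell}.

Write $\bar\xi=\bar x^m$, where $\bar x$ is necessarily elliptic. If $\bar x$ fixes no apex, then $\xi$ is an $m$-th power by Lemma \ref{ell}(b). Otherwise Lemma \ref{ell}(a) gives $z\in Z$ and $x\in E(z)$ with $\xi\in x^mK_z$. For $\nu=\infty$ this means $\xi=x^m$. If $m$ divides $\nu$, then $\xi\in\la z^m\ra$. If $\nu=1$, then $\bar\xi=1$, and its lift is $1$. The same argument applies to $\eta$. \endproof

\section{Words with prescribed values}

In this section we prove Theorem \ref{words}.

\subsection{Words and parameters}

The word $u$ is an identity of $\Z$, so it is not a power of $y$. For large $k$, the reduced form of $y^kuy^{-k}$ therefore begins and ends with powers of $y$. Let $u_0$ be the reduced form of $yxy^kuy^{-k}x^{-1}y^{-1}$. It begins with the syllables $y$, $x$ and ends with the syllable $y^{-1}$. Let $L$ be its number of syllables, and put
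$$P=3(L+1),\qquad D=100\rho P.$$
We choose the remaining parameters in the following order.

\medskip

{\bf 1.} Choose $\lambda_2>0$ satisfying (S1) and $100D\lambda_2\le\Delta_0$.

{\bf 2.} Choose $N\ge3$ so that the even number $S=N(L+1)$ satisfies $\rho S\ge1000D$ and $\lambda_2\rho S\ge20\pi\sinh\rho$. For $j=1,\dots,r$, put
$$W_j(x,y)=x^{l_{j1}}u_0\,x^{l_{j2}}u_0\cdots x^{l_{jN}}u_0.$$
Here $l_{j1}+\dots+l_{jN}=0$, and the $rN$ numbers $|l_{ji}|$ are distinct and exceed the absolute values of all exponents in $u_0$. Thus $W_j$ has $S$ syllables and is a product of conjugates of $u$. We call the syllables $x^{l_{ji}}$ {\it markers}. Any $P$ consecutive syllables of $W_j$ include two markers and the copy of $u_0$ between them. Let $E=\max|l_{ji}|$ and ${\bf W}=(W_1,\dots,W_r)$.

{\bf 3.} Choose $\lambda_1>0$ satisfying (S1) and so small that, with $\varepsilon=\kappa^2\lambda_1\lambda_2$,
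$$4A\lambda_1\le\Delta_0,\qquad\lambda_1\log(1/\varepsilon)\le1.$$
Put $J=\rho/(\lambda_1\varepsilon)$.

{\bf 4.} Choose an odd $m\ge1000$ with $\lambda_1m\varepsilon\ge10\pi\sinh\rho$. Then $m\varepsilon\ge1000\rho/\lambda_1\ge100A$.

{\bf 5.} Choose an odd multiple $n_0$ of $m$ with $n_0\ge10mJ(E^2+1)$.

\medskip

The words of Theorem \ref{words} are
\begin{equation}\label{w}
w_j(x,y)=W_j\big((x^my^m)^m,\ (y^mx^m)^m\big).
\end{equation}
They are consequences of $u$, and they depend only on $u$ and $r$.

Now let $H$ and $\bf f$ be given. We treat both cases of the theorem together: either $n=\infty$, or $n$ is an odd multiple of $n_0$ and $H\in{\cal B}_n$. Let $G_0=H*\la s\ra$, where $s$ has order $n$. Let $X_0$ be the Bass--Serre tree of $G_0$ with edges of length $1/4$, and let $o$ be the vertex fixed by $H$. All values of the mappings $f_j$, as well as $s$, move $o$ by at most $1/2$.

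We shall construct actions $(G_k,X_k)$ with the following property.

\medskip

$(*)$ {\it The action is admissible and ${\rm inj}(G_k,X_k)\ge\varepsilon$. If $n<\infty$, then every elliptic element has order dividing $n$.}

\medskip

For $k=0$, Condition (A1) holds because edge stabilizers are trivial, and the rest is clear. We pass from $G_k$ to $G_{k+1}$ in two steps, $G_k\to G'_k\to G_{k+1}$.

\subsection{The first step: rotations}

Let $Z$ be the set of all primitive $z\in G_k$ with $\|z\|\le1$, and take $\nu=n$, $\lambda=\lambda_1$. By Lemma \ref{fw}, distinct cylinders $Y_z$ have overlap at most $4A$. So (S1)--(S3) follow from the choice of parameters. If $n<\infty$, then $G_k$ has no involutions by $(*)$, which gives (S4).

Denote the resulting action by $(G'_k,X'_k)$. By Lemma \ref{step} it is admissible, and ${\rm inj}(G'_k,X'_k)\ge\kappa\lambda_1\ge\varepsilon$. In this subsection and the next one we work in $X'_k$ and omit the bars.

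The stabilizer of an apex $v=v_z$ is cyclic or dihedral. The powers of $z$ are called {\it rotations} about $v$. They form a cyclic group of order $n$, whose generator $z$ is determined by $v$ up to inversion. A rotation $z^i$ is {\it large} if the distance from $i$ to $n\Z$ is at least $m$. (For $n=\infty$, this means $|i|\ge m$.) The rotations $z^{mi}$ with $0<|i|\le J$ are called {\it standard}. By the choice of $n_0$,
\begin{equation}\label{order}
\mbox{if $a$ is standard and $0<|e|\le E^2+1$, then $a^e$ is large, and so $a^e\ne1$.}
\end{equation}

\begin{lm}\label{rot}
(a) If $a$ is a large rotation about $v$, then $(p|ap)_v=O(1)$ for all $p\in X'_k$.

(b) A nontrivial rotation about $v$ fixes no other apex.
\end{lm}

\proof (a) First let $d(v,p)=\tau\le\rho/4$, and lift $v$ and $p$ to one cone. A preimage of $a$ either moves the apex by at least $2\rho$, or equals $z^i$ with $|i|\ge m$. In both cases it moves the lift of $p$ by at least $2\tau$; in the second case we use (C2). So $(p|ap)_v=0$.

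In general, take $q\in[v,p]$ at distance $\rho/4$ from $v$. The products $(q|p)_v$ and $(ap|aq)_v$ are at least $\rho/4-1$, while $(q|aq)_v=0$. Hyperbolicity gives $(p|ap)_v\le2\delta$.

(b) Every nontrivial rotation has a large power, since $n/3\ge m$. By (a), this power fixes no point at distance $2\rho$ or more from $v$. \endproof

Let ${\cal P}_k$ be the set of pairs $(a,b)$ of standard rotations about distinct apices $v,v'$ with $d(v,v')\le3\rho$. {\it The action of $G'_k$ on ${\cal P}_k$ by conjugation is free.} Indeed, an element commuting with $a$ and $b$ fixes $v$ and $v'$. It is a rotation about $v$, because the other elements of the stabilizer invert $a$ and $a^2\ne1$. So it is trivial by Lemma \ref{rot}(b).

\begin{lm}\label{special}
For $h\in H\setminus\{1\}$, put $z_h=s^m(t^h)^m$, $a_h=z_h^m$ and $b_h=s^{-m}a_hs^m$. The pairs $(a_h,b_h)$ belong to ${\cal P}_0$ and are pairwise non-conjugate in $G'_0$. Every $f_j(h)$ moves the apex of $a_h$ by at most $3\rho$.
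\end{lm}

\proof The word $z_h=s^mh^{-1}s^{2m}h$ is cyclically reduced in the free product $G_0$, and the four elements $s^{\pm m},s^{\pm2m}$ are distinct. Hence $z_h$ is not a proper power, and it is not conjugate to $z_{h'}^{\pm1}$ for $h'\ne h$. It has length $1$, so it belongs to $Z$, and the apices $v_{z_h}$ lie in distinct orbits.

The axes of $z_h$ and $s^{-m}z_hs^m$ pass through $o$. So the apices of $a_h$ and $b_h$ are at distance $\rho$ from $o$, and the last assertion follows. These two apices are distinct. Otherwise $s^m$ fixes an apex, and by Lemma \ref{ell}(a) it lies in a subgroup $E(z)$ of $G_0$. This is impossible for an elliptic element of order greater than $2$. \endproof

We now define mappings $\phi_j:{\cal P}_k\to G'_k$ commuting with conjugation. For $k=0$, we put $\phi_j(a_h,b_h)=f_j(h)$ and extend this to the orbits of these pairs. The extension is well defined by Lemma \ref{special} and the freeness of the action. On all other orbits, and for all $k>0$, we put $\phi_j=1$. In every case $\phi_j(a,b)$ moves the apex of $a$ by at most $3\rho$.

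\subsection{The second step: chains and relators}

A {\it label} is a triple $(j,a,b)$ with $1\le j\le r$ and $(a,b)\in{\cal P}_k$. The group $G'_k$ acts freely on labels. Let $v,v'$ be the apices of $a,b$, and write
$$W_j(a,b)=a^{e_1}b^{e_2}\cdots b^{e_S}.$$
Let $g_i$ be the product of the first $i$ syllables. For $1\le i\le S+1$, put
$$v_i=g_{i-1}v,\quad c_i=g_{i-1}ag_{i-1}^{-1}\quad(i\mbox{ odd}),\qquad
v_i=g_{i-1}v',\quad c_i=g_{i-1}bg_{i-1}^{-1}\quad(i\mbox{ even}).$$
Then $c_i$ is a standard rotation about $v_i$, and for $2\le i\le S$
\begin{equation}\label{rec}
v_{i+1}=c_i^{e_i}v_{i-1},\qquad c_{i+1}=c_i^{e_i}c_{i-1}c_i^{-e_i}.
\end{equation}

The broken geodesic with vertices $v_1=v,\dots,v_{S+1}=W_j(a,b)v$ is the {\it chain} of the label. Consecutive vertices are at distance between $2\rho$ and $3\rho$. The Gromov products at the vertices are $O(1)$ by (\ref{order}) and Lemma \ref{rot}. Therefore every subchain is at Hausdorff distance $O(1)$ from a geodesic, $d(v_1,v_{S+1})\ge\rho S$, and non-consecutive vertices are more than $3\rho$ apart.

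Moreover, every apex within $O(1)$ of the chain is one of its vertices. Otherwise two consecutive vertices would be at distance at least $4\rho-O(1)$.

\begin{lm}\label{chains}
If the chains of two labels run together along a length $D$, then the labels are equal.
\end{lm}

\proof We mark the data of the second label by primes. By the preceding remarks, the chains share $P+2$ consecutive vertices, in the same or the opposite order. So $v_i=v'_{i'}$ on an interval of indices, where $i'=i_0\pm i$.

Let $i$ be one of the $P$ inner indices. The rotations $c_i^{e_i}$ and $(c'_{i'})^{\pm e'_{i'}}$ have the same apex, and both take $v_{i-1}$ to $v_{i+1}$. Here the sign is the one in $i_0\pm i$. By Lemma \ref{rot}(b),
\begin{equation}\label{eq}
c_i^{e_i}=(c'_{i'})^{\pm e'_{i'}}.
\end{equation}
By (\ref{rec}) and (\ref{eq}), all pairs $(c_i,c'_{i'})$ with $i$ of a fixed parity are conjugate to one pair $(c,c')$.

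In each of the two words, the inner indices cover a copy of $u_0$, whose first two exponents are $1$. So for the fixed parity, (\ref{eq}) gives equalities $c=(c')^{e'}$ and $c'=c^e$ with $|e|,|e'|\le E$. Then $c^{ee'-1}=1$, and $ee'=1$ by (\ref{order}). Hence $c'=c^{\pm1}$. Using (\ref{eq}) and (\ref{order}) again, we get $|e_i|=|e'_{i'}|$ for all inner indices.

Two of these indices are positions of markers. The absolute value of the exponent of a marker determines both the word and the position. Thus $j=j'$ and $i'=i$. Now (\ref{eq}), at the first two syllables of a copy of $u_0$, gives $c_i=c'_i$ for two consecutive indices. Going backwards by (\ref{rec}), we obtain $c_1=c'_1$ and $c_2=c'_2$. So $a=a'$ and $b=b'$. \endproof

The {\it relator} of a label is $R=W_j(a,b)\phi_j(a,b)^{-1}$. Conjugating a label conjugates its relator by the same element.

\begin{lm}\label{relators}
Every relator $R$ is loxodromic, $\|R\|\ge\rho S/2$, and $E(R)=\la R\ra$. The cylinders of distinct relators have overlap at most $100D$.
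\end{lm}

\proof Let $\ell$ be a label with relator $R$, and let its chain start at $v$. The end of the chain is within $3\rho$ of $Rv$. So $d(v,Rv)\ge\rho S-3\rho$. In particular $R\ne1$, and the labels $\ell$ and $R\cdot\ell$ are distinct. By Lemma \ref{chains},
$$(v|R^2v)_{Rv}\le D+6\rho+O(1)\le2D.$$
Since $\rho S\ge1000D$, the broken geodesic through the points $R^iv$ is a quasi-geodesic, and $\|R\|\ge d(v,Rv)-4D-O(1)\ge\rho S/2$.

Cut off a length $3D$ from both ends of each $[R^iv,R^{i+1}v]$. The remaining part lies within $O(1)$ of $Y_R$ and within $O(1)$ of the chain of $R^i\cdot\ell$. These parts cover $Y_R$ up to $O(1)$, apart from gaps of length at most $7D$. The gaps are more than $400D$ apart.

Let $\ell'$ be a label with relator $R'$, and suppose that $Y_R$ and $Y_{R'}$ have overlap greater than $100D$. A common interval of length $100D$ meets at most one gap of each cylinder. So it has a subinterval of length $20D$ meeting no gaps. By Lemma \ref{chains},
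$$R^i\cdot\ell=(R')^{i'}\cdot\ell'$$
for some integers $i,i'$. These two labels have relators $R$ and $R'$, whence $R=R'$.

Finally, for $g\in E(R)$ we apply this to $\ell'=g\cdot\ell$ and get $R^i\cdot\ell=gR^{i'}\cdot\ell$. The action on labels is free, so $g\in\la R\ra$. \endproof

By Lemma \ref{relators} and the choice of parameters, the set of all relators, with $\nu=1$ and $\lambda=\lambda_2$, satisfies (S1)--(S4). Let $(G_{k+1},X_{k+1})$ be the result of this step. Then
\begin{equation}\label{value}
W_j(a,b)=\phi_j(a,b)\ \mbox{ in }G_{k+1}\ \mbox{ for all }(a,b)\in{\cal P}_k.
\end{equation}
By Lemma \ref{step}, the action is admissible and ${\rm inj}(G_{k+1},X_{k+1})\ge\kappa^2\lambda_1\lambda_2=\varepsilon$. By Lemma \ref{ell}(b), after each of the two steps an elliptic element fixes an apex or has an elliptic preimage. For $n<\infty$, the stabilizers of apices have order $n$ or $1$. So $(*)$ holds for $k+1$.

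\subsection{The limit group}

Call a pair $(\xi,\eta)$ in a factor group of $G_0$ {\it regular} if the tuple ${\bf W}((\xi\eta)^m,(\eta\xi)^m)$ is conjugate to some ${\bf f}(h)$ or to some ${\bf w}(x',y')$ with $x',y'\in H$. Images of regular pairs are regular. A pair lying in a cyclic or dihedral subgroup is regular. Indeed, such a subgroup satisfies $u=1$, so the tuple equals ${\bf w}(1,1)$.

\begin{lm}\label{regular}
If $\xi,\eta\in G_k$ are $m$-th powers and $\xi$, $\eta$, $\xi\eta$ are elliptic, then $(\xi,\eta)$ is regular.
\end{lm}

\proof We use induction on $k$. For $k=0$, the elements $\xi,\eta$ fix a common vertex of the tree. Unless they lie in a cyclic subgroup, we may assume after conjugation that they are nontrivial elements of $H$. Their $m$-th roots then lie in $H$, and the pair is regular by (\ref{w}).

Consider such a pair in $G_{k+1}$. If it fixes an apex, then both elements are trivial. Otherwise Lemma \ref{pairs} lifts it to a pair $(\xi',\eta')$ of $m$-th powers in $G'_k$ with $\lambda_2\|\xi'\eta'\|=O(1)$. The product is too short to be a nontrivial power of a relator, so it is elliptic. By Lemma \ref{powers}, we may assume that $\xi'$ and $\eta'$ are elliptic too. We may also assume that they have no common fixed apex, since the stabilizers of apices are cyclic or dihedral.

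Lemma \ref{pairs} now lifts $(\xi',\eta')$ to a pair $(\xi,\eta)$ of $m$-th powers in $G_k$ which move a point $p$ by $O(1)$ in $\lambda_1X_k$. In particular,
$$\|\xi\eta\|\le\rho/\lambda_1\le m\varepsilon/1000.$$
If $\xi\eta$ is elliptic, then $(\xi,\eta)$ is regular by Lemma \ref{powers} and the inductive hypothesis.

Otherwise $\xi\eta=z^i$ with $z$ primitive and $\|z\|\le1$. The above estimate gives $0<|i|\le J$. Thus $a=(\xi'\eta')^m$ is a standard rotation about the apex $v$ of $z$ in $X'_k$. The element $b=(\eta'\xi')^m=a^{\xi'}$ is a standard rotation about $v'=(\xi')^{-1}v$. We have $v'\ne v$, since otherwise both $\xi'$ and $\eta'$ would fix $v$. By (\ref{near}), both apices are within $\rho+O(1)$ of the image of $p$. Hence $(a,b)\in{\cal P}_k$. By (\ref{value}), the tuple ${\bf W}(a,b)$ is trivial in $G_{k+1}$ or is conjugate there to some ${\bf f}(h)$. \endproof

{\bf Proof of Theorem \ref{words}.} Let $M$ be the direct limit of the groups $G_k$. At every step the image of $o$ is a base point, and no element has its displacement at this point increased. By Theorem \ref{sc}(3), no nontrivial element moving $o$ by at most $1$ is ever killed. So $H$ embeds in $M$ and $s\ne1$. By (\ref{w}) and (\ref{value}), ${\bf w}(s,t^h)={\bf W}(a_h,b_h)={\bf f}(h)$. This proves (a).

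Every element of $G_0$ becomes elliptic. Indeed, the passage from $X_k$ to $X_{k+1}$ multiplies its length by at most $\lambda_1\lambda_2$. Once its length is at most $1$, it is elliptic or becomes a rotation at the next step. For $n<\infty$, it follows from $(*)$ that $M\in{\cal B}_n$.

Finally, let $x,y\in G_0$. For large $k$, the elements $x^m$, $y^m$ and $x^my^m$ are elliptic in $G_k$. By Lemma \ref{regular}, the pair $(x^m,y^m)$ is regular in $G_k$, and hence in $M$. This is (b). $\Box$

\section{The variety}\label{var}

\subsection{Construction of the identities}

Let $\Gamma$ be a finitely presented group containing a copy of every finitely generated recursively presented group \cite{H}. Fix a finite presentation of $\Gamma$ as a semigroup, with generators $b_1,\dots,b_d$.

Let $U=\la a_0,a_1,\dots\mid{\cal R}\ra$ be the free product of the groups given by an effective list of all recursively enumerable presentations on countably many generators. The set $\cal R$ is recursively enumerable. Every countably generated recursively presented group is a free factor, and hence a retract, of $U$.

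Let $\cal U$ be a proper variety. Choose a nontrivial identity $u(x,y)=1$ valid in $\cal U$ and in the infinite dihedral group. Apply Theorem \ref{words} with $r=d+7$, and name the resulting words
$$\alpha,\ \beta_1,\dots,\beta_d,\ \gamma,\ \omega_1,\ \omega_2,\qquad\alpha',\ \beta',\ \gamma'.$$

The three primed words serve to pass from $U$ to a $2$-generated group. For a pair $p$ of elements of a group, put
$$p^{(0)}=p,\qquad p^{(k+1)}=\big(\alpha'(p^{(k)}),\beta'(p^{(k)})\big),\qquad e_k(p)=\gamma'(p^{(k)}).$$
The $e_k$ form a computable sequence of words in two variables. Let $U^+$ be the group with generators $x_1,x_2$ whose relators are obtained from $\cal R$ by the substitution $a_k\mapsto e_k(x_1,x_2)$. This substitution defines a homomorphism $U\to U^+$. The group $U^+$ is recursively presented, so we may regard it as a subgroup of $\Gamma$. Choose non-empty words $v_1,v_2$ in $b_1,\dots,b_d$ representing $x_1,x_2$.

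For a pair $p$, put $p\cdot b_l=(\alpha(p),\beta_l(p))$. For a non-empty word $v$ in the letters $b_l$, define $p\cdot v$ by the rule $p\cdot(vb_l)=(p\cdot v)\cdot b_l$. Let $\V$ be the variety given by the following identities in $p=(x,y)$:
\begin{align}
p\cdot v&=p\cdot v'&&\mbox{for each defining relation $v=v'$ of $\Gamma$},\label{i1}\\
\omega_i(p\cdot b_l)&=\omega_i(p)&&(i=1,2;\ l=1,\dots,d),\label{i2}\\
\gamma(p\cdot v_i)&=\gamma(p)\,\omega_i(p)&&(i=1,2).\label{i3}
\end{align}
If $\cal U$ has odd exponent $e$, we add the identity $x^n=1$ with $n=en_0$. In this case we always apply Theorem \ref{words} with this $n$.

Each of the identities (\ref{i1})--(\ref{i3}) says that some group word in the unprimed elements $\alpha(p),\beta_l(p),\gamma(p),\omega_i(p)$ is trivial. So they hold at every pair at which the unprimed words vanish. In particular, $\V$ contains $\cal U$ and all abelian groups of exponent $n_0$.

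\begin{lm}\label{hom}
The mapping $x_i\mapsto\omega_i(x,y)$ extends to a homomorphism $U^+\to F_2(\V)$.
\end{lm}

\proof By (\ref{i1}), the semigroup $\Gamma$ acts on pairs of elements of $F_2(\V)$. Let $p$ be the pair of free generators. The identity element of $\Gamma$ acts trivially on the set $p\cdot\Gamma$, so on this set we have a group action. By (\ref{i2}) and (\ref{i3}),
$$\gamma(q\cdot x_i)=\gamma(q)\,\omega_i(p)\quad\mbox{for all }q\in p\cdot\Gamma.$$
Replacing $q$ by $q\cdot x_i^{-1}$ gives $\gamma(q\cdot x_i^{-1})=\gamma(q)\,\omega_i(p)^{-1}$. Hence, for every group word $V$,
$$\gamma\big(q\cdot V(x_1,x_2)\big)=\gamma(q)\,V\big(\omega_1(p),\omega_2(p)\big).$$
If $V(x_1,x_2)=1$ in $U^+$, then the left-hand side is $\gamma(q)$, and so $V(\omega_1(p),\omega_2(p))=1$. \endproof

Let $\iota:U\to U^+\to F_2(\V)$ be the composite homomorphism.

\begin{lm}\label{closed}
Let $M$ be given by Theorem \ref{words} for a group $H\in\V$. If the identities (\ref{i1})--(\ref{i3}) hold in $M$ at all pairs $(s,t^h)$, $h\in H\setminus\{1\}$, then $M\in\V$.
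\end{lm}

\proof Whether these identities hold at a pair $p$ depends only on the conjugacy class of the tuple ${\bf w}(p)$. By Theorem \ref{words}, this class contains a tuple ${\bf w}(s,t^h)$ or a tuple ${\bf w}(x',y')$ with $x',y'\in H$. \endproof

\begin{lm}\label{extend}
Let $Q\in\V$, and let $\chi:U\to Q$ be a homomorphism. There are a group $M\in\V$ containing $Q$ and a homomorphism $\theta:F_2(\V)\to M$ such that $\theta\iota=\chi$.
\end{lm}

\proof We use Theorem \ref{words} twice. Every prescribed value not mentioned below is $1$.

{\bf 1.} Let $H\in\V$ be the direct product of $Q$ and an infinite abelian group of exponent $n_0$. Choose distinct nontrivial elements $h_0,h_1,\dots$ of $H$. At the pair $(s,t^{h_k})$, prescribe the values
$$\alpha'=s,\qquad\beta'=t^{h_{k+1}},\qquad\gamma'=\chi(a_k).$$
The unprimed words vanish at all pairs $(s,t^h)$. So the resulting group $M_1\ge H$ belongs to $\V$ by Lemma \ref{closed}. For $p=(s,t^{h_0})$, we have $p^{(k)}=(s,t^{h_k})$ and $e_k(p)=\chi(a_k)$. Hence $(x_1,x_2)\mapsto p$ defines a homomorphism $\psi:U^+\to M_1$, whose composite with $U\to U^+$ is $\chi$.

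{\bf 2.} Now let $H=M_1$, and take a new letter $s$, with $t=s^2$. The group $H$ is infinite, so there is an injective mapping $g\mapsto h_g$ from $\Gamma$ to $H\setminus\{1\}$. A choice of representatives of the cosets $gU^+$ gives a mapping $\mu:\Gamma\to U^+$ with $\mu(gg')=\mu(g)g'$ for all $g\in\Gamma$, $g'\in U^+$. At the pair $p_g=(s,t^{h_g})$, prescribe the values
$$\alpha=s,\qquad\beta_l=t^{h_{gb_l}},\qquad\gamma=\psi(\mu(g)),\qquad\omega_i=\psi(x_i).$$
Let $M\ge M_1$ be the resulting group. We have $p_g\cdot b_l=p_{gb_l}$, so (\ref{i1}) and (\ref{i2}) hold at $p_g$. So does (\ref{i3}), since
$$\gamma(p_g\cdot v_i)=\psi(\mu(gx_i))=\psi(\mu(g))\,\psi(x_i).$$
At the remaining pairs $(s,t^h)$ all the words vanish. Thus $M\in\V$ by Lemma \ref{closed}.

Let $\theta$ send the free generators of $F_2(\V)$ to the pair $p_1$. Then $\theta(\omega_i(x,y))=\psi(x_i)$, and therefore $\theta\iota=\chi$. \endproof

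\subsection{End of the proof}\label{end}

{\bf Proof of Proposition \ref{cep}.} (1) The given group $G\in\V$ is a retract of $U$. Let $B$ be a normal subgroup of $G$. Apply Lemma \ref{extend} to the composite $\chi:U\to G\to G/B$. For $g\in G$, we get $\iota(g)\in\ker\theta$ if and only if $g\in B$. The case $B=1$ shows that $\iota$ is injective on $G$, and the general case gives the CEP.

(2) The free group of countable rank is a retract of $U$. So for every countable $Q\in\V$ there is an epimorphism $\chi:U\to Q$. By Lemma \ref{extend}, $Q$ lies in the $2$-generated group $\theta(F_2(\V))$. $\Box$

\medskip

{\bf Proof of Theorem \ref{main}.} The variety $\V$ contains $\cal U$ and is given by finitely many identities in two variables. It has odd exponent if $\cal U$ does. By Proposition \ref{cep}(1), all its finitely generated recursively presented groups embed in $F_2(\V)$. In particular, $F_2(\V)$ has an element of order $n_0$, so $\V$ is proper.

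Conversely, the set of words trivial in $F_2(\V)$ is recursively enumerable. Hence so is the set of relations among any finite set of its elements. Thus every finitely generated subgroup of $F_2(\V)$ is a recursively presented group of $\V$. $\Box$

\medskip

{\bf Proof of Theorem \ref{wp}.} The statement is obvious for the trivial group, so let $G\ne1$.

Suppose that $G$ has decidable word problem. Let $G^*$ be the largest factor group of $G*\la s\ra$ that belongs to $\V$ and satisfies the relations
$$\alpha'\big(s,(s^2)^g\big)=s\qquad(g\in G\setminus\{1\}).$$
It is finitely generated, and it is recursively presented because the nontrivial words of $G$ can be enumerated. Apply Theorem \ref{words} to $H=G$, prescribing the value $s$ for $\alpha'$ and the value $1$ for the other words. By Lemma \ref{closed}, the resulting group is a factor group of $G^*$. Hence $s\ne1$ in $G^*$.

If a homomorphism of $G^*$ kills a nontrivial element of $G$, then it kills $s$, because $\alpha'$ vanishes on cyclic groups. Embed $G^*$ in $F_2(\V)$, and let the word $V(x,y)$ represent the image of $s$. The identity $V=1$ does not hold in $\V$. If it fails in a group $Q\in\V$, then some homomorphism $F_2(\V)\to Q$ does not kill $s$, and so it is injective on $G$. Thus all groups of $\V$ without a copy of $G$ satisfy $V=1$.

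For the converse we use an argument of the kind introduced by Macintyre \cite{Ma}. Let $V$ be a nontrivial element of $F=F_k(\V)$ such that every group of $\V$ violating the identity $V=1$ contains $G$. Then $G$ embeds in $F$, so it is recursively presented. Fix generators $g_1,\dots,g_l$ of $G$. Assume that the word problem is undecidable. Then the set $T$ of words $W$ with $W(g_1,\dots,g_l)\ne1$ is not recursively enumerable.

Enumerate all $l$-tuples ${\bf c}$ of elements of $F$. We treat them in turn, enlarging a finite set $B\subset F$, initially empty, whose normal closure never contains $V$. Given $B$ and $\bf c$, let $T'$ be the set of words $W$ such that $V$ lies in the normal closure of $B\cup\{W({\bf c})\}$. This set is recursively enumerable, so $T'\ne T$. If there is a word $W\in T\setminus T'$, we add $W({\bf c})$ to $B$. Otherwise there is a word $W\in T'\setminus T$, and we leave $B$ unchanged.

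Let $Q$ be the factor group of $F$ by the normal closure of the union of the sets $B$. Then $V\ne1$ in $Q$. For a tuple $\bf c$ of the first kind, $W({\bf c})=1$ in $Q$ although $W\ne1$ in $G$. For a tuple of the second kind, $W({\bf c})\ne1$ in $Q$ although $W=1$ in $G$. So no tuple defines an embedding of $G$ in $Q$. This contradicts the choice of $V$. $\Box$

\end{document}
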